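# Ergodicity of the zigzag process for non-smooth potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zigzag process is known to be ergodic without refreshment for a large class of $C^3$ potentials, and to be reducible for $\max(|x_1|,|x_2|)$. We determine how ergodicity can fail for confining path differentiable potentials, a class containing the convex, the locally Lipschitz semialgebraic and the $C^1$ ones. Failure requires a *crease*: a hyperplane $x_i\pm x_k=c$ across which the potential stops depending on $x_i$ and starts depending on $x_k$. When the creases are locally finite, the ergodic components are the connected components of an explicit graph. For every log-concave target of full support we obtain a necessary and sufficient condition for ergodicity, and the sharp bound $2^{d-1}(d-1)!$ on the number of components. Every locally Lipschitz potential gives an ergodic process in almost every orthonormal frame.

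## 1. Introduction

### 1.1 Motivation

The zigzag process [3] samples from a density proportional to $e^{-U}$ on $\mathbb R^d$ by moving along diagonal lines and reversing one velocity component at a time. Its minimal, or canonical, switching rates need no tuning. They vanish on much of the state space, however, which makes ergodicity delicate.

Bierkens, Roberts and Zitt [5, Theorem 1] proved convergence in total variation from every starting point under three hypotheses: $U$ is $C^3$, it has a nondegenerate local minimum, and $U(x)\ge c\ln|x|-c'$ with $c>d$. Later work on variants of the process retains the first two [4, 13], while the hypocoercive estimates of [1] assume refreshment. A recent survey is [2].

Sparsity priors, total variation penalties and hinge losses all lead to potentials that are not differentiable. The target is still invariant for such potentials [7, 11], but the process need not converge to it: it is reducible for the convex potential $\max(|x_1|,|x_2|)$ [5, Example 1]. We know of no earlier criterion that separates the good non-smooth potentials from the bad ones.

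We extend the ergodicity theorem of [5] to non-smooth potentials by showing that the mechanism of that example is the only local obstruction. We then identify the ergodic components when the obstruction is present. This settles the question for all convex potentials and all confining semialgebraic ones.

### 1.2 Preliminaries

Let $d\ge2$, $\mathcal V=\{-1,1\}^d$ and $E=\mathbb R^d\times\mathcal V$. The map $F_i$ reverses the $i$-th component of a velocity. For $R\subset\{1,\dots,d\}$ we write $v_R=\sum_{i\in R}v_ie_i$.

Throughout, $U:\mathbb R^d\to\mathbb R$ is locally Lipschitz and $\int e^{-U}<\infty$. We denote by $\pi$ the probability measure on $E$ with density proportional to $e^{-U(x)}$.

The Clarke subdifferential $\partial^cU(x)$ is the convex hull of the limits of $\nabla U(y)$ as $y\to x$. It is unchanged if $y$ is made to avoid a null set. It is locally bounded, has a closed graph, and equals the usual subdifferential when $U$ is convex [8, Chapter 2].

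Fix any Borel selection $g(x)\in\partial^cU(x)$ with $g=\nabla U$ almost everywhere. The zigzag process $Z_t=(X_t,\Theta_t)$ follows $\dot X=\Theta$ and jumps from $(x,\theta)$ to $(x,F_i\theta)$ at rate
$$\lambda_i(x,\theta)=(\theta_ig_i(x))_++\gamma_i(x,\theta).$$
Here $\gamma_i\ge0$ is Borel and locally bounded, and $\gamma_i(x,F_i\theta)=\gamma_i(x,\theta)$. The *canonical* process has $\gamma=0$. Writing $P_t$ for the transition kernel, we ask for which $z\in E$
$$\lim_{t\to\infty}\|P_t(z,\cdot)-\pi\|_{\rm TV}=0.\tag{1}$$
A set $A$ is *invariant* if $P_t\mathbf 1_A=\mathbf 1_A$ almost everywhere for each $t$. An *ergodic component* is an invariant set of positive measure that is minimal up to null sets.

The potential is *path differentiable* if, along every absolutely continuous curve and for almost every $t$,
$$\tfrac{d}{dt}U(x(t))=\langle p,\dot x(t)\rangle\quad\text{for all }p\in\partial^cU(x(t)).\tag{2}$$
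This notion goes back to Valadier. Among locally Lipschitz functions it covers the convex, Clarke regular and semialgebraic ones, and it is stable under sums and compositions [6, Section 3], [9]. We only use (2) on lines with direction in $\mathcal V$.

### 1.3 How ergodicity can fail

The process is canonical in the following examples.

**Example 1 (A wrong position marginal).** Let $U(x)=\|x\|_\infty$ and $s_{ik}=\operatorname{sgn}(x_i\theta_k-x_k\theta_i)$. Straight motion preserves $s_{ik}$. Component $i$ only switches when $|x_i|$ is largest, and then $s_{ik}=\operatorname{sgn}(x_i\theta_k)$ is unaffected. For $d=2$ this is the example of [5].

For $d=3$ we have $s_{13}s_{23}=-1$ on the open set
$$\{|x_3|<\min(|x_1|,|x_2|),\ x_1x_2<0\}.$$
A trajectory with $s_{13}s_{23}=1$ never enters this set, so even averages of the position are wrong. We may also modify $U$ inside the set to create a smooth nondegenerate local minimum, and the process stays reducible.

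**Example 2 (A different conserved quantity).** Let $d=3$ and $U(x)=\|x\|_\infty+\max_ix_i-\min_ix_i$. The median coordinate never switches. When two coordinates cross, the velocity of the median changes sign, and so does the signature of the permutation sorting $x$. Their product is conserved.

**Example 3 (Harmless kinks).** By Theorem 3 below, both $\max(|x_1|,2|x_2|)$ and $\max(x_1,x_2,-x_1-x_2)$ give ergodic processes. The second agrees with $\|x\|_\infty$ on the whole positive quadrant.

### 1.4 Main results

**Growth Condition 1.** $U(x)\to\infty$ as $|x|\to\infty$.

**Growth Condition 2.** $|x|^{d-2}e^{-U(x)}\to0$ as $|x|\to\infty$.

A *diagonal hyperplane* is a set $H=\{x_i-\sigma x_k=c\}$ with $i\ne k$ and $\sigma=\pm1$.

**Definition 1 (Crease).** Such a hyperplane is a *crease* of $U$ if there are an open ball $O$ meeting $H$, a number $\varepsilon>0$ and a Borel set $D\subset\mathbb R$ with the following properties. Both $D$ and its complement have positive measure in every neighbourhood of $c$, and almost everywhere in $O$,
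$$\begin{cases}|\partial_iU|\ge\varepsilon,\quad \partial_kU=0&\text{if }x_i-\sigma x_k\in D,\\ |\partial_kU|\ge\varepsilon,\quad \partial_iU=0&\text{otherwise.}\end{cases}$$

The model case is $U=G(\max(x_1,x_2),x_3,\dots,x_d)$ with $G$ smooth and $\partial_1G\neq0$. At a crease, $U$ fails to be $C^1$ along an open piece of $H$. Hence a $C^1$ potential has no crease. A semialgebraic potential is $C^1$ off an algebraic hypersurface, so it has finitely many.

**Theorem 1 (Ergodicity).** *Let $U$ be path differentiable, satisfy Growth Condition 1, and have no crease. Then (1) holds for almost every $z$. Under Growth Condition 2 it holds for every $z$.*

This contains [5, Theorem 1]. The exponent $d-2$ in Growth Condition 2 cannot be lowered (Proposition 4).

**Definition 2 (Cell graph).** Let $\mathcal H$ be a locally finite family of diagonal hyperplanes. A *cell* is a set $C\times\{\theta\}$, where $C$ is a connected component of the complement of those hyperplanes of $\mathcal H$ that are parallel to $\theta$. The graph $\mathcal G(U,\mathcal H)$ has the cells as vertices. It joins $C\times\{\theta\}$ to $C'\times\{F_i\theta\}$ when $\partial_iU\ne0$ on a subset of $C\cap C'$ of positive measure.

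**Theorem 2 (Ergodic decomposition).** *Let $U$ be path differentiable and satisfy Growth Condition 1. Let $\mathcal H$ be a locally finite family of diagonal hyperplanes containing all creases. Then the ergodic components of the canonical process are the connected components of $\mathcal G(U,\mathcal H)$, each identified with the union of its cells. For almost every $z$ in a component $A$, $P_t(z,\cdot)$ converges to $\pi(\cdot\mid A)$ in total variation.*

*In particular, (1) holds almost everywhere if and only if the graph is connected. Under Growth Condition 2 it then holds everywhere.*

For convex potentials one fixed family of hyperplanes always suffices, whatever the creases are.

**Theorem 3 (Log-concave targets).** *Let $U$ be convex and $\gamma=0$. Place the origin at the centre of the smallest axis-parallel box containing the minimisers of $U$. Then the conclusions of Theorem 2 hold for the family $\mathcal H_0$ of hyperplanes $x_i=\pm x_k$. Thus (1) holds for every $z$ if and only if the graph $\mathcal G(U,\mathcal H_0)$, which has $2^dd!$ vertices, is connected. Moreover:*

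1. *There are at most $2^{d-1}(d-1)!$ ergodic components, and $\|x\|_\infty$ attains this number.*
2. *The graph is connected if $U$ is strictly convex. It is also connected if the smallest axis-parallel box containing some nonempty sublevel set has pairwise distinct side lengths.*
3. *For $d=2$, the graph is disconnected if and only if $U$ is a function of $\|x\|_\infty$.*

The last result needs neither path differentiability nor a growth condition.

**Theorem 4 (Generic frames).** *For Haar-almost every orthogonal matrix $Q$, the process with potential $U\circ Q$ converges to its target in total variation from almost every starting point.*

**Remark.** Path differentiability cannot be dropped from Theorem 1. Choose a Lipschitz function $\psi$ with $\psi(s)\ge|s|/2-1$ and $\psi'=\pm1$, each sign occurring with positive measure in every interval. Then $U=\psi(x_1+x_2)+\psi(x_1-x_2)$ has no crease, yet $\theta_2\psi'(x_1-\theta_1\theta_2x_2)$ is conserved. We do not have a criterion for general Lipschitz potentials in a prescribed frame. We also leave open whether Growth Condition 1 is needed for the almost everywhere statements of Theorems 1 and 2.

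### 1.5 Strategy

The proof in [5] constructs admissible trajectories. We instead study the boundary of a hypothetical invariant set.

Section 2 is deterministic. We select a maximal affine subspace in which this boundary has positive measure. A flux identity forces a switch leading out of the subspace, and a comparison of four velocities shows that this can only happen at a crease. Section 3 is probabilistic and turns the description of invariant sets into convergence. The theorems are assembled in Section 3.4.

## 2. Conserved sets

**Definition 3.** A Borel set $A\subset E$, or its indicator $f$, is *conserved* if:

- **(C1)** $f(x+t\theta,\theta)=f(x,\theta)$ for all $x,\theta,t$;
- **(C2)** for almost every $x$, $f(x,F_i\theta)=f(x,\theta)$ for all $\theta$ and all $i$ with $\partial_iU(x)\ne0$.

Fix a conserved $f$. Let $N_\theta$ be the set of points having no neighbourhood on which $f(\cdot,\theta)$ is almost everywhere constant, and let $N=\bigcup_\theta N_\theta\times\{\theta\}$. Each $N_\theta$ is closed and is a union of lines of direction $\theta$. A *wall* of $f$ is a diagonal hyperplane in which some $N_\theta$ has positive $(d-1)$-dimensional measure.

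In Sections 2.1–2.3, $U$ is path differentiable and satisfies Growth Condition 1.

### 2.1 Layers and the flux identity

A *layer* is an affine subspace $M=a+L$ whose direction $L\neq\{0\}$ is spanned by velocities. It carries its own Lebesgue measure. Diagonal lines, diagonal hyperplanes and $\mathbb R^d$ are layers. A velocity is *tangent* if it lies in $L$, and *transversal* otherwise. Put
$$J=\{j:e_j\in L\},\qquad S=\{1,\dots,d\}\setminus J.$$
For $j\in J$, the map $F_j$ preserves both tangency and transversality. If $\theta$ is tangent, then $\theta_S\in L$, and $F_i\theta$ is transversal for each $i\in S$.

Call $x\in M$ *regular* if, for each $v\in L$, the number $\langle v,p\rangle$ is the same for all $p\in\partial^cU(x)$. Denote it by $\partial_vU(x)$. By (2) and Fubini's theorem, almost every point of $M$ is regular, and $\partial_vU$ is almost everywhere the derivative of $U|_M$.

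Since $\partial^cU$ is locally bounded with closed graph, at a regular point
$$\langle v,\nabla U(y)\rangle\to\partial_vU(x)\qquad(v\in L)\tag{3}$$
as $y\to x$ through points of differentiability in $\mathbb R^d$.

Suppose now that $x$ is regular, $j\in J$ and $\partial_jU(x)\ne0$. Then (3) and (C2) give, for every $\theta$,
$$f(\cdot,F_j\theta)=f(\cdot,\theta)\quad\text{and}\quad\partial_jf(\cdot,\theta)=0\quad\text{near }x\text{ in }\mathbb R^d,\tag{4}$$
in the sense of distributions. The second identity follows from the first, because the common function is constant in both directions $\theta$ and $F_j\theta$.

**Lemma 1 (Flux).** *Let $M$ be a layer, $R$ a nonempty set of indices and $\xi\in\mathcal V$. Assume that all velocities in $\mathcal W=\{\theta:\theta_R=\xi_R\}$ are tangent. Let $W\subset M\times\mathcal W$ be a Borel set whose indicator satisfies (C1). Suppose that, for almost every $x\in M$, $(x,\theta)\in W$ implies:*

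- *(a) $\partial_{\xi_R}U(x)=0$;*
- *(b) $(x,F_j\theta)\in W$ for every $j\notin R$ with $\partial_jU(x)\ne0$.*

*Then $W$ is null in $M\times\mathcal W$.*

*Proof.* For $\theta\in\mathcal W$ we have $\partial_\theta U=\partial_{\xi_R}U+\sum_{j\notin R}\theta_j\partial_jU$. So (a) and (b) give
$$\sum_{\theta\in\mathcal W}\mathbf 1_W(x,\theta)\,\partial_\theta U(x)=0$$
almost everywhere. Take $i\in R$ and $\phi(u)=(\ell-u)_+^2$. The function $x_i\phi(U)$ is Lipschitz with compact support. Integrating along lines,
$$0=\sum_{\theta\in\mathcal W}\int_M\mathbf 1_W\,\partial_\theta\big(x_i\phi(U)\big)=\xi_i\sum_{\theta\in\mathcal W}\int_M\mathbf 1_W\,\phi(U).$$
Since $\ell$ is arbitrary, $W$ is null. ∎

**Lemma 2.** *The set $N$ is null in $E$.*

*Proof.* Let $\Sigma_i$ consist of the $(x,\theta)$ with $x$ in the support of the distribution $\partial_if(\cdot,\theta)$. Then $N=\bigcup_i\Sigma_i$. By (4), Lemma 1 applies with $M=\mathbb R^d$ and $R=\{i\}$ to each of the sets $\Sigma_i\cap\{\theta_i=\pm1\}$. ∎

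### 2.2 Walls are creases

**Lemma 3 (Local structure).** *Let $x$ be a regular point of a layer $M$, with $x\notin N_\eta$ for every transversal $\eta$. Suppose that $x\in N_\theta$ and that $s:=\partial_{\theta_S}U(x)\neq0$. Then there are distinct $i,k\in S$ such that the hyperplane $H$ through $x$ with normal $\theta_ie_i-\theta_ke_k$ is a crease, is a wall, and contains $M$. Moreover $x\in N_{F_iF_k\theta}$.*

*Proof.* The velocity $\theta$ is tangent. Choose a ball $O$ centred at $x$ on which $f(\cdot,\eta)$ is almost everywhere a constant $\kappa(\eta)$ for each transversal $\eta$. By (3) we may also require, on $O$,
$$|\langle v,\nabla U\rangle-\partial_vU(x)|<|s|/4\qquad\text{for all }v\in L\cap\{-1,0,1\}^d.\tag{5}$$
Discard a null set so that these properties and (C2) hold at every remaining point. Split the remaining points into $O_1$ and $O_0$ according to the value of $\chi=f(\cdot,\theta)$. Both parts have positive measure in every neighbourhood of $x$. By (5) with $v=\theta_S$, the set
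$$I(y)=\{l\in S:\partial_lU(y)\ne0\}$$
is nonempty for every $y\in O_0\cup O_1$.

*Step 1: a double flip.* Fix $y\in O_1$ and $y'\in O_0$, and put $\delta=f(y,\cdot)-f(y',\cdot)$. Then $\delta(\theta)=1$, and $\delta$ vanishes on transversal velocities. We claim that if $\delta(\eta)\ne0$, $i\in I(y)$ and $k\in I(y')$, then
$$i\ne k\quad\text{and}\quad\delta(F_iF_k\eta)=-\delta(\eta).\tag{6}$$
Indeed $\eta$ is tangent, so $\delta(F_i\eta)=\delta(F_k\eta)=0$. If $i=k$, then (C2) would give $\delta(\eta)=\delta(F_i\eta)=0$. So $i\ne k$, and (C2) yields
$$f(y,F_iF_k\eta)=f(y,F_k\eta)=f(y',F_k\eta)=f(y',\eta).$$
Symmetrically $f(y',F_iF_k\eta)=f(y,\eta)$, which proves (6).

*Step 2: one index on each side.* Let $v_{ik}=\theta_ie_i+\theta_ke_k=\frac12(\theta-F_iF_k\theta)$. By (6), $v_{ik}\in L$.

Suppose that $I(y)$ contains a second index $i'$. Then also $v_{i'k}\in L$. Applying (6) to $\eta=F_iF_k\theta$ and the pair $(i',k)$ gives $\delta(F_iF_{i'}\theta)\ne0$, so $v_{ii'}\in L$. Hence
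$$2\theta_ke_k=v_{ik}+v_{i'k}-v_{ii'}\in L,$$
contradicting $k\in S$. The same reasoning applies to $I(y')$. Since $y,y'$ were arbitrary, $I$ is a singleton at every point.

At the fixed point $y$, the number $\langle v_{ik},\nabla U(y)\rangle=\langle\theta_S,\nabla U(y)\rangle$ has modulus greater than $3|s|/4$. By (5), $\langle v_{ik},\nabla U\rangle$ then vanishes nowhere on $O_0\cup O_1$, so $I$ is always $\{i\}$ or $\{k\}$. By (6), its values on $O_1$ and $O_0$ differ. Thus
$$I=\{i\}\text{ on }O_1,\qquad I=\{k\}\text{ on }O_0.\tag{7}$$
Equation (6) also shows that $f(\cdot,F_iF_k\theta)=1-\chi$ on $O_0\cup O_1$. Hence $x\in N_{F_iF_k\theta}$.

*Step 3: the interface is flat.* Let $l\notin\{i,k\}$. If $\partial_lU=0$ almost everywhere in $O$, then $U$ does not depend on $x_l$ there. Neither does $\chi$, which by (7) is the indicator of $\{\partial_iU\ne0\}$.

Otherwise $l\in J$ by (7), and (C2) gives $\kappa(F_l\eta)=\kappa(\eta)$ for every transversal $\eta$. On $O_1$ we get
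$$f(\cdot,F_l\theta)=\kappa(F_iF_l\theta)=\kappa(F_i\theta)=\chi,$$
and the same holds on $O_0$ with $k$ in place of $i$. So $\chi$ is constant in the directions $\theta$ and $F_l\theta$, and again $\partial_l\chi=0$ in $O$.

Since also $\partial_\theta\chi=0$, on $O$ the function $\chi$ depends only on $\theta_ix_i-\theta_kx_k$. It is not constant near $x$, so $H\cap O\subset N_\theta$ and $H$ is a wall. By (5) and (7), $H$ is a crease with $\varepsilon=3|s|/4$.

*Step 4: $M\subset H$.* If $v\in L$, then $v_S\in L$. By (7), as $y\to x$ the quantity $\langle v_S,\nabla U(y)\rangle$ tends to $\theta_iv_is$ along $O_1$ and to $\theta_kv_ks$ along $O_0$. These limits agree by (3), so $v$ is parallel to $H$. ∎

**Proposition 1.** *Every wall is a crease, and $N_\theta$ is contained in the union of the walls parallel to $\theta$. If there is no wall, $f$ is almost everywhere constant.*

*Proof.* Call a layer $M\neq\mathbb R^d$ *critical* if $N_\xi\cap M$ has positive measure in $M$ for some tangent $\xi$, while $N_\eta\cap M$ is null for every transversal $\eta$.

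For such a layer, consider Lemma 1 with $R=S$ and $W=N\cap(M\times\mathcal W)$. Hypothesis (b) holds by (4), and $W$ is not null. So (a) fails on a set of positive measure. Almost every point of this set satisfies the assumptions of Lemma 3. Hence every critical layer lies in a hyperplane that is both a wall and a crease.

Next, if $N_\eta$ has positive measure in a layer $M$ and $\eta$ is transversal, then $N_\eta$ has positive measure in the larger layer $M+\mathbb R\eta$. Together with Lemma 2, this shows that every wall is critical, and therefore a crease.

Now let $x\in N_\theta$. Consider the layers that contain $x+\mathbb R\theta$ and in which $N_\xi$ has positive measure for some tangent $\xi$. The line itself is one. Such a layer of maximal dimension is critical, by Lemma 2 and the preceding observation. So the line lies in a wall.

If there is no wall, then $N$ is empty and each $f(\cdot,\theta)$ is constant. No $\partial_iU$ vanishes almost everywhere, so (C2) makes these constants equal. ∎

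### 2.3 Convex potentials

In this subsection $U$ is convex. For a conserved set $A$, let $\Gamma(U,A)$ be the support of the image of Lebesgue measure on $A$ under $(y,\theta)\mapsto(y,\nabla U(y))$. Put
$$\Gamma_x(U,A)=\operatorname{conv}\{p:(x,p)\in\Gamma(U,A)\}.$$
Then $\Gamma_x(U,A)\subset\partial^cU(x)$, with equality if $A$ has full measure.

Let $H=\{x_i-\sigma x_k=c\}$ be a wall of $A$. Use $(x_l)_{l\ne k}$ as coordinates on $H$, and identify the tangent velocities with $\{-1,1\}^{d-1}$. Let $V=U|_H$, and let $A'$ be the part of $N$ with position in $H$ and tangent velocity. A vector $p=(p_l)_{l\neq k}$ has two lifts to $\mathbb R^d$:
$$p^{(i)}=p_ie_i+\sum_{j\ne i,k}p_je_j,\qquad p^{(k)}=\sigma p_ie_k+\sum_{j\ne i,k}p_je_j.$$

**Lemma 4 (Restriction to a wall).** *The set $A'$ has positive measure and is conserved for $V$. For every $x\in H$, both lifts map $\Gamma_x(V,A')$ into $\Gamma_x(U,A)$.*

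*Proof.* The wall is a critical layer with $S=\{i,k\}$. So $A'$ has positive measure, and almost every $x\in H$ is regular and lies in no transversal $N_\eta$. Property (C1) is clear. Property (C2) follows from (4) for the indices $j\neq i,k$, and from the last assertion of Lemma 3 for the index $i$.

Take such an $x$ with $(x,\theta)\in A'$. Near $x$, the function $f(\cdot,F_k\theta)$ is constant and $f(\cdot,\theta)$ is not. They therefore differ on a set having positive measure in every neighbourhood of $x$. At almost every point $y$ of this set, one of $(y,\theta)$ and $(y,F_k\theta)$ belongs to $A$, and $\partial_kU(y)=0$ by (C2). By (3), $\nabla U(y)\to\nabla V(x)^{(i)}$ along these points. So $(x,\nabla V(x)^{(i)})\in\Gamma(U,A)$.

Using $F_i\theta$ in place of $F_k\theta$ gives the other lift. The claim follows because $\Gamma(U,A)$ is closed and the lifts are linear. ∎

**Lemma 5.** *Let $U$ be convex and tend to infinity, in any dimension $d\ge1$, and let $A$ be a conserved set of positive measure. For each index $l$ and each $t\in\mathbb R$ there is an $x$ with $x_l=t$ such that $\Gamma_x(U,A)$ contains a multiple of $e_l$.*

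*Proof.* If $A$ has full measure, take a minimiser of $U$ on $\{x_l=t\}$. For $d=1$ this is the only case, by (C1) and (C2).

Otherwise $A$ has a wall by Proposition 1, and we may name its two indices so that $k\ne l$. Apply induction on the dimension to $(V,A')$, and then use the lift $p\mapsto p^{(i)}$, which fixes $e_l$. ∎

Define the profiles $u_l(t)=\min\{U(x):x_l=t\}$.

**Proposition 2.** *If $\{x_i-\sigma x_k=c\}$ is a wall of a conserved set, then $u_i(t)=u_k(\sigma(t-c))$ for all $t$.*

*Proof.* Apply Lemma 5 to $(V,A')$ with $l=i$, and then use both lifts. This gives a point $x$ of the wall with $x_i=t$, and a number $s$, such that $se_i$ and $\sigma se_k$ belong to $\partial^cU(x)$. By convexity, $x$ minimises $U$ both on $\{y_i=x_i\}$ and on $\{y_k=x_k\}$. Since $x_k=\sigma(t-c)$, the claim follows. ∎

### 2.4 General Lipschitz potentials

Here we use only the standing assumptions of Section 1.2.

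**Lemma 6.** *Let $V:\mathbb R^2\to\mathbb R$ be locally Lipschitz with $\int e^{-V}<\infty$, and let $a,b:\mathbb R\to\{0,1\}$ be Borel. If $\nabla V=0$ almost everywhere on $\Delta=\{(s,t):a(t)\ne b(s)\}$, then $\Delta$ is null.*

*Proof.* Suppose that $\Delta$ is not null. If $a$ or $b$ were almost everywhere constant, $V$ would be constant along each line in a family of parallel lines of positive measure. This contradicts integrability. So neither is constant, and $\Delta$ has infinite area.

Let $T_a$ and $T_b$ be the nonempty closed sets of points near which $a$ and $b$, respectively, are not almost everywhere constant. Given $t\in T_a$, choose $t_n\to t$ such that $a(t_n)=1$ and $\partial_sV(\cdot,t_n)=0$ almost everywhere on $\{b=0\}$. These derivatives converge weak-$*$ to $\partial_sV(\cdot,t)$ in $L^\infty$ of every bounded interval. So the limit vanishes on $\{b=0\}$. A sequence with $a(t_n)=0$ shows that it also vanishes on $\{b=1\}$. Thus $V(\cdot,t)$ is constant.

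By symmetry, $V$ takes a single value $v$ on the grid $(\mathbb R\times T_a)\cup(T_b\times\mathbb R)$. Each component of the complement is an open rectangle whose boundary meets the grid, and on which $a$ and $b$ are almost everywhere constant. If they differ there, then $V=v$ on the rectangle. Hence $V=v$ almost everywhere on $\Delta$, again contradicting integrability. ∎

**Proposition 3.** *Suppose that $\prod_i\partial_iU\ne0$ almost everywhere on $\{\nabla U\ne0\}$. Then every conserved $f$ is almost everywhere constant.*

*Proof.* Fix $\theta$ and $\eta=F_i\theta$. By (C2) and the hypothesis, $\nabla U=0$ almost everywhere on $\{f(\cdot,\theta)\ne f(\cdot,\eta)\}$. By Fubini's theorem, for almost every $x$ Lemma 6 applies to
$$V(s,t)=U(x+s\theta+t\eta),\qquad a(t)=f(x+t\eta,\theta),\qquad b(s)=f(x+s\theta,\eta).$$
So $f(\cdot,\theta)=f(\cdot,F_i\theta)$ almost everywhere. Thus $f$ does not depend on the velocity, and (C1) makes it constant. ∎

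## 3. Ergodicity

### 3.1 Continuous components and time reversal

Consider a path on $[0,t]$ that switches the indices $i_1,\dots,i_n$ at times $s_1<\dots<s_n$. Its probability density with respect to $ds_1\cdots ds_n$ is
$$\prod_{m=1}^n\lambda_{i_m}\big(x(s_m),\theta(s_m-)\big)\,\exp\Big(-\int_0^t\sum_i\lambda_i(x(s),\theta(s))\,ds\Big).\tag{8}$$

Fix a set of indices $R$ and a velocity $\xi$. Let $T_R$ be the first time an index in $R$ switches. Let $\mu_b$ be the measure on $\{x_R=b,\ \theta_R=\xi_R\}$ with density $e^{-U}$ with respect to Lebesgue and counting measure in the remaining coordinates.

Part (i) below is the full rank argument of [5, Section 3.1]. Part (ii) applies the usual time reversal of the process on a subspace.

**Lemma 7.**

*(i) Start the process at $(x,\xi)$. On the event that the indices switched by time $t$ are exactly those outside $R$, the law of $Z_t$ is absolutely continuous with respect to $\mu_{x_R+t\xi_R}$.*

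*(ii) If $U$ is path differentiable or $R=\emptyset$, then*
$$\int\mathbb P_z[Z_t\in\cdot\,,\ T_R>t]\,\mu_b(dz)\le\mu_{b+t\xi_R}.$$
*In particular $\pi$ is invariant.*

*Proof.* (i) For a fixed sequence of indices, $x(t)$ is an affine function of the switching times, with $\partial x(t)/\partial s_m=\pm2e_{i_m}$. It therefore has full rank in the coordinates outside $R$, and the switching times have the density (8).

(ii) Put $\lambda_i^*(x,\theta)=\lambda_i(x,F_i\theta)$, so that $\sum_i(\lambda_i-\lambda_i^*)=\langle\theta,g\rangle$. The integral of this quantity along the path is $U(x(t))-U(x(0))$. This follows from (2) when $U$ is path differentiable, and it holds for almost every starting point when $R=\emptyset$. Hence (8), multiplied by $e^{-U(x(0))}$, equals
$$e^{-U(x(t))}\prod_{m=1}^n\lambda^*_{i_m}\big(x(s_m),\theta(s_m)\big)\,\exp\Big(-\int_0^t\sum_i\lambda^*_i(x(s),\theta(s))\,ds\Big).$$
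Apart from its first factor, this is the density of the reversed path for the process that moves with velocity $-\theta$ and switches at rates $\lambda_i^*$.

For fixed switches, the initial and final positions differ by a translation. We may therefore integrate over the final state instead of the initial one. For each final state, the reversed paths with no switch in $R$ have total probability at most one. This proves the inequality. For $R=\emptyset$ its two sides have the same finite mass, so they are equal. ∎

### 3.2 Non-evanescence

Let $\tau$ be the first time by which every index has switched. As in [5, Section 3.2], the danger is an escape along a subspace on which some velocity components stay frozen.

**Lemma 8.** *We have $\mathbb P_z[\tau<\infty]=1$ for almost every $z$. If $U$ is path differentiable and satisfies Growth Condition 2, this holds for every $z$.*

*Proof.* On $\{\tau=\infty\}$ we have $|X_t|\to\infty$. This has probability zero under the stationary law, which gives the first claim.

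Suppose that $\mathbb P_z[\tau=\infty]>0$ for $z=(x,\xi)$. Then there are $R\ne\emptyset$ and $t_0$ such that, with positive probability, $T_R=\infty$ and all other indices switch before $t_0$. Put $b=x_R+t_0\xi_R$. By the Markov property and Lemma 7(i), there is a bounded set $B$ with
$$\varepsilon:=\int_B\mathbb P_{z'}[T_R=\infty]\,\mu_b(dz')>0.$$
Each coordinate moves at unit speed. So Lemma 7(ii) gives, for some $r$ and all $t\geq0$,
$$\varepsilon\le2^d\int_{\|y\|_\infty\le r+t}e^{-U(y+b+t\xi_R)}\,dy,$$
where $y$ ranges over the coordinates outside $R$.

If $|R|=1$, the right side is integrable in $t$. If $|R|\ge2$, the domain has volume $O(t^{d-2})$ and the integrand is uniformly $o(t^{2-d})$. Both cases contradict $\varepsilon>0$. ∎

**Proposition 4 (The exponent is optimal).** *Let $d\ge3$ and $0<c<d-2$. There is a path differentiable potential without crease, with $\int e^{-U}<\infty$ and $U(x)\ge c\ln(1+|x|)-c'$, whose canonical process fails (1) at some point.*

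*Proof.* Write $y=(x_1,\dots,x_{d-2})$, $w=(x_{d-1}+x_d)/2$ and $r=x_{d-1}-x_d$. Choose $\alpha,\beta\in(0,1)$ with $(d-2)\alpha\beta>c$, put $h(w)=(1+w^2)^{\beta/2}$, and let
$$U=\sum_{j\le d-2}\Big[\alpha\ln\max\big(|y_j|,h(w)\big)+(y_j^2-w^2)_+^2\Big]+r^2e^{|y|^2+w^2}.$$
Integrating in $r$ first shows that $e^{-U}$ is integrable. The logarithms give the required lower bound where $|w|$ is comparable to $|x|$, and the other terms give it elsewhere. Locally $U$ is a finite maximum of $C^1$ functions, so it is path differentiable. It is $C^1$ off the curved hypersurfaces $|y_j|=h(w)$, so it has no crease.

Start at a large time $t_0$ from $y=0$, $r=0$, $w=t_0$, with velocity $(1,\dots,1)$. Until one of the last two indices switches, we have $r=0$, $w=t$ and $|y_j|<w$, so only the logarithms contribute to the rates. The last two indices have total rate at most $t^{-1}\sum_j\mathbf 1\{|y_j|\le h(t)\}$. Suppress their switches, and let $Y$ be any one of the resulting coordinates $y_j$. It suffices to show that
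$$\int_{t_0}^\infty t^{-1}\,\mathbf 1\{|Y_t|\le h(t)\}\,dt<\infty\quad\text{almost surely.}\tag{9}$$
Indeed, the original process then stays in the null set $\{r=0\}$ forever with positive probability.

Let $T_m$ be the successive zeros of $Y$. After $T_m$, $|Y|$ increases until it meets $h$, at a height at least $T_m^\beta$. It then turns at rate $\alpha/|Y|$ and returns directly to zero. Hence
$$T_{m+1}\ge T_m+2T_m^\beta\zeta_m,$$
where $\zeta_m$ is independent of the past and $\mathbb P[\zeta_m>s]=s^{-\alpha}$ for $s\ge1$.

If $T_m\in[3^q,3^{q+1})$, then $T_{m+1}\ge3T_m$ with conditional probability at least $3^{-(q+1)\alpha(1-\beta)}$. The expected number of zeros in this interval is therefore at most $3^{(q+1)\alpha(1-\beta)}$. The integrand of (9) vanishes outside the intervals $|t-T_m|\le2h(T_m)$. So the integral has expectation at most
$$C\,\mathbb E\sum_mT_m^{\beta-1}\le C\sum_{q\geq0}3^{-q(1-\beta)}\,3^{(q+1)\alpha(1-\beta)}<\infty.\qquad∎$$

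### 3.3 From conserved sets to convergence

**Lemma 9.** *Every invariant set agrees almost everywhere with a conserved set. If $\gamma=0$, every conserved set is invariant.*

*Proof.* Let $f$ be the indicator of an invariant set. For each $t$, $f(Z_t)=f(Z_0)$ holds $\mathbb P_\pi$-almost surely. The path without switches has positive probability, so $f(x+t\theta,\theta)=f(x,\theta)$ almost everywhere. We may thus modify $f$ on a null set to obtain (C1). Paths with exactly one switch then give, by (8),
$$\lambda_i(x,\theta)\,|f(x,F_i\theta)-f(x,\theta)|=0\quad\text{almost everywhere.}\tag{10}$$
Since $\lambda_i(x,\theta)+\lambda_i(x,F_i\theta)\ge|\partial_iU(x)|$ almost everywhere, (C2) follows.

Conversely, if $\gamma=0$ then (C2) implies (10). The expected number of switches that change $f$ is then zero under $\mathbb P_\pi$. By (C1), $f$ does not change between switches either. ∎

We use the following theorem of Pichór and Rudnicki [12]; see also [10]. Let $(Q_t)$ be a strongly continuous semigroup of positive, integral-preserving operators on $L^1$ of a $\sigma$-finite measure. Suppose that some $Q_t$ with $t>0$ dominates a nonzero positive integral operator. Suppose also that there is exactly one invariant probability density, and that it is positive almost everywhere. Then $Q_th$ converges to it in $L^1$ for every probability density $h$.

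**Proposition 5.** *Let $A$ be an ergodic component and $\pi_A=\pi(\cdot\mid A)$. Then $P_t(z,\cdot)\to\pi_A$ in total variation for almost every $z\in A$. If $\pi(A)=1$, this holds for every $z$ with $\mathbb P_z[\tau<\infty]=1$.*

*Proof.* Let $Q_t$ be the action of the process on densities with respect to $\pi_A$. As $t\to0$, the contribution to $Q_th$ of paths without switches tends to $h$ in $L^1$, and the remaining mass tends to zero. So the semigroup is strongly continuous.

By minimality of $A$ and the ergodic theorem, its only invariant probability density is $1$. By Lemma 7(i) with $R=\emptyset$, the measure $\mathbb P_z[Z_t\in\cdot\,,\tau\le t]$ is absolutely continuous. By Lemma 8, this provides a nonzero integral operator below $Q_t$ for large $t$. Hence $\nu P_t\to\pi_A$ for every probability measure $\nu\ll\pi_A$.

Now suppose that $\mathbb P_z[Z_n\in\cdot\,,\tau\le n]$ is carried by $A$ for every integer $n$. This is true for almost every $z\in A$, and for every $z$ if $\pi(A)=1$. The Markov property at time $n$ gives
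$$\limsup_{t\to\infty}\|P_t(z,\cdot)-\pi_A\|_{\rm TV}\le2\,\mathbb P_z[\tau>n].$$
Let $n\to\infty$ and use Lemma 8. ∎

### 3.4 Proofs of the main results

*Proof of Theorem 1.* By Proposition 1, a conserved set has no wall, so it is null or of full measure. By Lemma 9, $E$ is an ergodic component. Proposition 5 and Lemma 8 give both conclusions. ∎

*Proof of Theorem 2.* By Proposition 1, $\mathcal H$ contains the walls of every conserved set; this is the only use of the assumption on creases. The same proposition then shows that a conserved indicator is almost everywhere constant on each cell. For such a function, (C2) says exactly that adjacent cells carry the same value. Conversely, every union of cells satisfies (C1).

Up to null sets, the conserved sets are therefore the unions of connected components of $\mathcal G(U,\mathcal H)$. Lemma 9 identifies them with the invariant sets. Proposition 5 and Lemma 8 give the convergence statements. ∎

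*Proof of Theorem 3.* A convex potential with $\int e^{-U}<\infty$ grows at least linearly, so both growth conditions hold. By the choice of origin, the minimisers of each profile $u_l$ form an interval centred at $0$. Proposition 2 then forces $c=0$ for every wall. So $\mathcal H_0$ contains all walls, and the proof of Theorem 2 applies.

For item 1, a cell is given by a velocity $\theta$ and an ordering $y_1>\dots>y_d$ of the linear forms $\theta_lx_l$. Label it by $(y_1,\dots,y_d)$, and call $(y_2,\dots,y_d,-y_1)$ its successor. The position sets of these two cells intersect in
$$\{y_1>\dots>y_d>-y_1\}.$$
This nonempty open set is stable under increasing $y_1$. Since $U\to\infty$, the corresponding partial derivative cannot vanish almost everywhere on it. Every cell is therefore adjacent to its successor. All orbits of the successor map have length $2d$, so there are at most $2^dd!/(2d)=2^{d-1}(d-1)!$ components.

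For $U=\|x\|_\infty$, the derivative $\partial_iU$ is nonzero only where $|x_i|$ is largest. Every edge then joins a cell to its successor, and the bound is attained.

For item 2, a strictly convex potential has no crease, because $\partial_kU$ vanishes at most once on each line parallel to $e_k$. Also, by Proposition 2, a wall with indices $i,k$ forces the projections of every sublevel set on the $i$-th and $k$-th axes to have equal length. Under either hypothesis there is no wall, and Proposition 1 gives a single component.

For item 3, the successor map has two orbits, which are the level sets of $s_{12}$ from Example 1. On $\{|x_1|>|x_2|\}$, flipping $\theta_2$ changes $s_{12}$ and flipping $\theta_1$ does not. On $\{|x_2|>|x_1|\}$ the roles are reversed. So the graph is disconnected exactly when $\partial_2U=0$ on the first set and $\partial_1U=0$ on the second. By continuity, this means that $U$ is constant on each square $\{\|x\|_\infty=r\}$. ∎

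*Proof of Theorem 4.* If $\nabla U(x)\ne0$, then for almost every $Q$ all the numbers $\langle Qe_i,\nabla U(x)\rangle$ are nonzero. By Fubini's theorem, $U\circ Q$ satisfies the hypothesis of Proposition 3 for almost every $Q$. Lemma 9 and Proposition 5 complete the proof. ∎
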